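# A short proof of the Gilkey–Park–Sekigawa theorems on Kähler curvature identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilkey, Park and Sekigawa classified the symmetric 2-tensor valued curvature identities of order $2k$ that hold on Kähler manifolds of complex dimension $k$. They also identified them with the Euler–Lagrange tensors of characteristic forms. We give short, mutually independent proofs of both theorems. For the first, we evaluate an identity on potentials built from powers of linear forms. The result is divisible by a determinant, and the quotient is the required invariant polynomial. The same argument proves Gilkey's scalar theorem and its extension to tensors of type $(p,p)$. The second theorem follows from the Chern–Weil formula and Stokes' theorem.

## 1. Statements

Throughout, $m$ is the complex dimension, $k\ge1$, $p\ge0$ and $i=\sqrt{-1}$. We follow the conventions of [GPS] and the numbering of its arXiv version.

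### Forms

A Hermitian form $h$ has the associated $(1,1)$-form
$$\Omega_h=h(\cdot,J\cdot)=-i\sum h_{\alpha\bar\beta}\,dz^\alpha\wedge d\bar z^\beta .$$
For a Hermitian metric $g$, put $\Omega=\Omega_g$ and $d\nu=\Omega^m/m!$. For a $2n$-form $\psi$ with $n\le m$, put
$$\langle\psi\rangle=\tfrac1{n!}\,g(\psi,\Omega^n).$$

In a unitary coframe, $\Omega=\sum\omega_\alpha$ with $\omega_\alpha=-i\,e^\alpha\wedge\bar e^\alpha$. Hence $\Omega^n/n!=\sum_{|I|=n}\omega_I$, where $\omega_I=\bigwedge_{\alpha\in I}\omega_\alpha$. So $\langle\psi\rangle$ is the sum of the coefficients of the monomials $\omega_I$ in $\psi$, and therefore
$$\langle\psi\rangle\,d\nu=\psi\wedge\frac{\Omega^{m-n}}{(m-n)!}.\tag{1}$$

Let $\mathfrak S_{m,k}$ be the space of conjugation-invariant polynomials on $M_m(\mathbb C)$ that are homogeneous of degree $k$. Applying $S\in\mathfrak S_{m,k}$ to the curvature matrix $\mathcal R$ gives the characteristic form $S(\mathcal R)$. The polarization $\widehat S(B_1,\dots,B_k)$ is the coefficient of $t_1\cdots t_k$ in $S(\sum t_jB_j)$. It is the unique symmetric $k$-linear form with $\widehat S(B,\dots,B)=k!\,S(B)$.

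### Invariants

Let $\mathcal H_{a,b}$ be the space of complex polynomials on $\mathbb C^m$ of bidegree $(a,b)$ in $(z,\bar z)$, and let
$$\mathcal J=\bigoplus_{a,b\ge2}\mathcal H_{a,b}.$$
A real $\phi\in\mathcal J$ defines a Kähler metric $g_\phi$ near $0$, with $g_{\alpha\bar\beta}=\partial_\alpha\bar\partial_\beta(|z|^2+\phi)$. The derivatives
$$g(A;B)=\partial_A\bar\partial_B\phi(0),\qquad |A|,|B|\ge2,$$
are linear coordinates on $\mathcal J$. We give $g(A;B)$ the *order* $|A|+|B|-2$, which is the number of derivatives of the metric. We identify a complexified Hermitian form $h$ at $0$ with $\sum h_{\alpha\bar\beta}z^\alpha\bar z^\beta\in\mathcal H_{1,1}$. A polynomial identity that holds for real $\phi$ and $h$ also holds for complex ones.

**Definition.** An *invariant of order $2k$ and type $(p,p)$* is a polynomial $Q(\phi;h_1,\dots,h_p)$ on $\mathcal J\times\mathcal H_{1,1}^{\,p}$ that is homogeneous of order $2k$ in the $g(A;B)$, is linear in each $h_j$, and satisfies
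$$Q(\phi\circ U;h_1\circ U,\dots,h_p\circ U)=Q(\phi;h_1,\dots,h_p)\qquad\text{for }U\in U(m).$$
It *vanishes in dimension $d$* if it is zero whenever $\phi,h_1,\dots,h_p$ involve only $z^1,\dots,z^d$ and their conjugates. Let $\mathfrak K^p_{m,k}$ be the space of such invariants that vanish in dimension $k+p-1$.

For $p=0,1$ this restates Definitions 3.1–3.4 of [GPS], with a 2-tensor regarded as a linear function of $h$. Thus $\mathfrak K^0_{m,k}$ and $\mathfrak K^1_{m,k}$ are their spaces of universal curvature identities $\mathfrak K_{\mathfrak P,m,k}$ and $\mathfrak K_{\mathfrak Q,m,k}$. The appendix checks that the definition covers all formulas in $R,\nabla R,\dots$, with the geometric meaning of vanishing.

The first derivatives of $g_\phi$ vanish at $0$, so its curvature matrix there is
$$\mathcal R^\beta{}_\alpha=-\partial\bar\partial\,(\partial_\alpha\bar\partial_\beta\phi)\big|_{0}.\tag{2}$$
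For $S\in\mathfrak S_{m,k}$ and $m\ge k+p$, define the invariant
$$\Xi_p(S)(\phi;h_1,\dots,h_p)=\big\langle S(\mathcal R)\wedge\Omega_{h_1}\wedge\dots\wedge\Omega_{h_p}\big\rangle .$$
It lies in $\mathfrak K^p_{m,k}$, because a $(k+p,k+p)$-form in $k+p-1$ complex variables is zero.

**Theorem A.** *If $m\ge k+p$, then $\Xi_p:\mathfrak S_{m,k}\to\mathfrak K^p_{m,k}$ is an isomorphism.*

**Theorem B.** *Let $(M,g,J)$ be a compact Kähler manifold of complex dimension $m>k$, and let $S\in\mathfrak S_{m,k}$. Let $h$ be any smooth field of Hermitian forms and put $g_t=g+th$. Let $\mathcal R_t$ be the curvature of the complex-linear connection $\nabla^t=\frac12(\nabla^{g_t}-J\nabla^{g_t}J)$, which equals the Levi-Civita connection $\nabla^{g_t}$ when $g_t$ is Kähler. Then*
$$\frac{d}{dt}\Big|_{t=0}\int_M\langle S(\mathcal R_t)\rangle_{g_t}\,d\nu_{g_t}=\int_M\langle S(\mathcal R)\wedge\Omega_h\rangle\,d\nu .$$
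*That is, $\Xi_1(S)$ is the Euler–Lagrange tensor of $\int_M\Xi_0(S)\,d\nu$.*

The tensor $\Xi_1(S)$ is the transgression of [GPS, Definition 1.6], normalized by the factor $-i$ in $\Omega_h$. That factor does not affect Theorem A. It is needed in Theorem B and is written explicitly in [P].

## 2. Previous work and what is new

Theorem A for $p=0$ is due to Gilkey [G]. Álvarez López and Gilkey [AG] proved a version with a twisting bundle and a 1-form. Theorem A for $p=1$ and Theorem B are the two main results of Gilkey, Park and Sekigawa [GPS, Theorems 1.2 and 1.3]. They state Theorem B for Kähler variations and use general Hermitian variations in its proof.

The proof in [GPS] is the only one I know for these two results. It applies unitary rotations to monomials and, by several extremal arguments and a case analysis, finds a monomial of special shape in every nonzero identity. This bounds $\dim\mathfrak K^1_{m,k}$ by the number of partitions of $k$. The matching lower bound uses the Chern numbers of products of projective spaces. Theorem B is then deduced from the classification. Park [P] extended Theorem B to indefinite metrics by analytic continuation from [GPS]. For the Riemannian analogue of Theorem A, Navarro and Navarro [NN] gave a simplified proof based on Weyl's first and second fundamental theorems.

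The contributions of this paper are the following.

* **A direct proof of Theorem A.** We construct the inverse of $\Xi_p$ by dividing by a determinant. We need no analysis of monomials, no dimension count, no Chern numbers and no generators for $\mathfrak S_{m,k}$. Neither fundamental theorem of invariant theory is assumed.
* **A direct proof of Theorem B.** It takes a few lines, does not use Theorem A, and works in every signature.
* **The cases $p\ge2$ of Theorem A.** These require no extra work and assume no symmetry of the tensor. They are Kähler counterparts of the main result of [NN] and, to my knowledge, are new.

The tools are classical. Evaluating an invariant on powers of linear forms is the symbolic method of Aronhold and Clebsch. Passing from $U(m)$ to $GL_m(\mathbb C)$ is Weyl's unitarian trick. The lemma in §3 is an elementary special case of the fundamental theorems [W], and we prove it in full. Alexakis and Hirachi [AH, §2] also polarize in the Kähler potential, and they use a result of [BEG] that corresponds to part (a) of the lemma. They also recall the classical fact behind Theorem B, that $\int_M\Xi_0(S)\,d\nu$ depends only on the Kähler class.

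## 3. A lemma on matrices

**Lemma.** *Let $1\le n\le m$ and $0\le d\le m$. Let $F(X,Y)$ be a polynomial in the entries of a complex $n\times m$ matrix $X$ and a complex $m\times n$ matrix $Y$. Suppose that*

1. *$F(XU,U^{-1}Y)=F(X,Y)$ for all $U\in U(m)$;*
2. *$F(X,Y)=0$ whenever the last $m-d$ columns of $X$ and the last $m-d$ rows of $Y$ are zero.*

*Then condition 1 holds for all $U\in GL_m(\mathbb C)$. Moreover:*

*(a) if $n\le d$, then $F=0$;*

*(b) if $n=d+1$, then $\det(XY)$ divides $F$.*

*Proof.* The entire function $A\mapsto F(Xe^A,e^{-A}Y)$ is constant on the skew-Hermitian matrices. These are a real form of $M_m(\mathbb C)$, so the function is constant. This gives invariance under $GL_m(\mathbb C)$.

For an $n\times n$ matrix $T$, put
$$f(T)=F\left(\begin{pmatrix}I_n&0\end{pmatrix},\begin{pmatrix}T\\0\end{pmatrix}\right).$$
We claim that $F(X,Y)=f(XY)$. By continuity we may assume that $T=XY$ is invertible. Let the columns of $K$ be a basis of $\ker X$. The square matrix $U=\begin{pmatrix}YT^{-1}&K\end{pmatrix}$ is invertible, since $\mathbb C^m=\operatorname{im}Y\oplus\ker X$. It satisfies
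$$XU=\begin{pmatrix}I_n&0\end{pmatrix},\qquad U^{-1}Y=\begin{pmatrix}T\\0\end{pmatrix},$$
which proves the claim.

Every $T$ of rank at most $d$ factors through $\mathbb C^d$, so it equals $XY$ for some $X,Y$ as in condition 2. Hence $f(T)=0$ for such $T$. This proves (a).

In case (b), $f$ vanishes on all singular matrices. The polynomial $\det(T-sI_n)$ has leading coefficient $\pm1$ in $s$, so long division gives polynomials $q,r$ with
$$f(T-sI_n)=\det(T-sI_n)\,q(T,s)+r(T,s),\qquad\deg_s r<n .$$
If $T$ has $n$ distinct eigenvalues, each of them is a root of $r(T,\cdot)$, so $r(T,\cdot)=0$. Such $T$ are dense, so $r=0$. Setting $s=0$ proves (b). ∎

## 4. Proof of Theorem A

### Step 1. Symbols

Let $Q$ be an invariant of order $2k$ and type $(p,p)$. Choose pairs of integers $(a_1,b_1),\dots,(a_\ell,b_\ell)$ with all $a_j,b_j\ge2$, and put $n=\ell+p$. Let $X$ have rows $x_1,\dots,x_n\in\mathbb C^m$, and let $Y$ have columns $y_1,\dots,y_n\in\mathbb C^m$. Regard $z$ as a column with conjugate transpose $z^*$, and put
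$$u_j=(x_jz)(z^*y_j)\in\mathcal H_{1,1}.$$
The corresponding *symbol* of $Q$ is the polynomial
$$F(X,Y)=\text{coefficient of }t_1\cdots t_\ell\text{ in }\ Q\Big(\sum_{j=1}^{\ell}t_j\,(x_jz)^{a_j}(z^*y_j)^{b_j};\ u_{\ell+1},\dots,u_n\Big).$$

*The symbols determine $Q$.* Indeed, $F$ is the $\ell$-th derivative of $Q$ with respect to $\phi$ at $\phi=0$, evaluated on the displayed polynomials. This derivative is multilinear in all its arguments. The products $(xz)^a(z^*y)^b$ span $\mathcal H_{a,b}$, because powers of linear forms span the homogeneous polynomials of each degree. So the symbols determine all Taylor coefficients of $Q$.

Since $Q$ has order $2k$, a symbol is zero unless
$$\sum_{j=1}^\ell(a_j+b_j-2)=2k .$$
Each summand is at least $2$. So we need only consider $1\le\ell\le k$, and $\ell=k$ forces $a_j=b_j=2$ for all $j$. We call the symbol with $\ell=k$ the *top symbol*. It is computed from $\phi=\sum_{j=1}^k t_ju_j^2$.

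For unitary $U$, the substitution $z\mapsto Uz$ replaces $(X,Y)$ by $(XU,U^{-1}Y)$. So every symbol satisfies condition 1 of the Lemma. If $Q\in\mathfrak K^p_{m,k}$, every symbol also satisfies condition 2 with $d=k+p-1$. Part (a) then shows that the symbols with $\ell<k$ vanish, and part (b) applies to the top symbol. We conclude:

> $(\ast)$ An element of $\mathfrak K^p_{m,k}$ is determined by its top symbol, and its top symbol is divisible by $\det(XY)$.

From now on $n=k+p$.

### Step 2. The top symbol of $\Xi_p(S)$, and injectivity

We have $\partial_\alpha\bar\partial_\beta(u_j^2)=4(y_jx_j)_{\beta\alpha}\,u_j$ and $\partial\bar\partial u_j=i\,\Omega_{u_j}$. So for $\phi=\sum t_ju_j^2$, formula (2) gives
$$\mathcal R=-4i\sum_{j=1}^kt_j\,(y_jx_j)\,\Omega_{u_j},$$
where $y_jx_j$ is an $m\times m$ matrix of rank at most one. Since 2-forms commute, the coefficient of $t_1\cdots t_k$ in $S(\mathcal R)$ is
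$$(-4i)^k\,\widehat S(y_1x_1,\dots,y_kx_k)\ \Omega_{u_1}\wedge\dots\wedge\Omega_{u_k}.$$

Next, $\Omega_{u_j}=-i\,d(x_jz)\wedge d(z^*y_j)$. Hence the coefficient of $\omega_I$ in $\Omega_{u_1}\wedge\dots\wedge\Omega_{u_n}$ is $\det X_I\det Y_I$, where $X_I$ consists of the columns of $X$ indexed by $I$ and $Y_I$ of the corresponding rows of $Y$. By the Cauchy–Binet formula,
$$\langle\Omega_{u_1}\wedge\dots\wedge\Omega_{u_n}\rangle=\sum_{|I|=n}\det X_I\det Y_I=\det(XY).$$
Thus the top symbol of $\Xi_p(S)$ is
$$(-4i)^k\,\widehat S(y_1x_1,\dots,y_kx_k)\,\det(XY).\tag{3}$$

Since $n\le m$, the polynomial $\det(XY)$ is nonzero. So if $\Xi_p(S)=0$, then $\widehat S$ vanishes on all $k$-tuples of rank-one matrices. These matrices span $M_m(\mathbb C)$, so $S=0$.

### Step 3. Surjectivity

Let $Q\in\mathfrak K^p_{m,k}$. By $(\ast)$, its top symbol is $F=G\cdot\det(XY)$ for a polynomial $G$.

By construction, $F$ is homogeneous of degree $2$ in each $x_j$ and each $y_j$ with $j\le k$, and of degree $1$ in each $x_j$ and each $y_j$ with $j>k$. The determinant has degree $1$ in every one of these vectors. So $G$ is linear in each of $x_1,y_1,\dots,x_k,y_k$ and does not involve the others. The map $y\otimes x\mapsto yx$ identifies $\mathbb C^m\otimes\mathbb C^m$ with $M_m(\mathbb C)$. Hence there is a unique $k$-linear form $L$ on $M_m(\mathbb C)$ with
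$$G=(-4i)^k\,L(y_1x_1,\dots,y_kx_k).$$

Both $F$ and $\det(XY)$ are unchanged when the pairs $(x_1,y_1),\dots,(x_k,y_k)$ are permuted. So $L$ is symmetric. Both are also unchanged under $(X,Y)\mapsto(XU,U^{-1}Y)$ for $U\in GL_m(\mathbb C)$, which sends $y_jx_j$ to $U^{-1}y_jx_jU$. So $L$ is invariant under simultaneous conjugation. Therefore
$$S(B)=\tfrac1{k!}L(B,\dots,B)$$
belongs to $\mathfrak S_{m,k}$, and $\widehat S=L$.

By (3), $Q$ and $\Xi_p(S)$ have the same top symbol. By $(\ast)$, $Q=\Xi_p(S)$. ∎

**Example.** Let $k=p=1$, let $T=XY$, and let $\rho$ be the Ricci tensor. The invariants $\sum\rho_{\alpha\bar\alpha}h_{\beta\bar\beta}$ and $\sum\rho_{\alpha\bar\beta}h_{\beta\bar\alpha}$ have top symbols $-4T_{11}^2T_{22}$ and $-4T_{11}T_{12}T_{21}$. Their difference has top symbol $-4T_{11}\det T$. Up to a constant this difference is the Einstein tensor, and the factor $T_{11}=\operatorname{Tr}(y_1x_1)$ shows that it comes from $S=\operatorname{Tr}$.

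## 5. Proof of Theorem B

By (1),
$$\langle S(\mathcal R_t)\rangle_{g_t}\,d\nu_{g_t}=S(\mathcal R_t)\wedge\frac{(\Omega+t\Omega_h)^{m-k}}{(m-k)!}.$$
Let a dot denote the derivative at $t=0$, and write $\nabla=\nabla^0$. The identities $\dot{\mathcal R}=d^\nabla\dot\nabla$ and $d^\nabla\mathcal R=0$ give the usual Chern–Weil formula
$$\frac d{dt}\Big|_{t=0}S(\mathcal R_t)=d\eta,\qquad\eta=\tfrac1{(k-1)!}\,\widehat S(\dot\nabla,\mathcal R,\dots,\mathcal R).$$
Since $d\Omega=0$, it follows that
$$\frac d{dt}\Big|_{t=0}\Big(\langle S(\mathcal R_t)\rangle_{g_t}\,d\nu_{g_t}\Big)
=d\Big(\eta\wedge\frac{\Omega^{m-k}}{(m-k)!}\Big)+S(\mathcal R)\wedge\Omega_h\wedge\frac{\Omega^{m-k-1}}{(m-k-1)!}.$$
The first term integrates to zero by Stokes' theorem. The second equals $\langle S(\mathcal R)\wedge\Omega_h\rangle\,d\nu$ by (1). ∎

**Remark.** Formula (1) also holds for indefinite metrics, with $\omega_\alpha=\mp i\,e^\alpha\wedge\bar e^\alpha$. Moreover, $\eta$ vanishes outside the support of $h$. So the same proof applies to compactly supported variations of pseudo-Kähler metrics, which recovers the theorem of [P].

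## Appendix. Formulas in the curvature and its derivatives

The proofs above are complete for the formal definitions of [GPS, §3]. Here we recall the standard passage to the geometric formulation.

Let $\mathcal Q$ be a tensor on Kähler manifolds of complex dimension $m$, regarded as a multilinear function of $p$ Hermitian forms. Suppose its components in every unitary frame are given by fixed polynomials of order $2k$ in the components of $R,\nabla R,\dots$, where $\nabla^jR$ has order $j+2$. Evaluate $\mathcal Q$ for the metric $g_\phi$ at $0$. The coordinate formulas for $\nabla^jR$ show that the result is a polynomial $Q$ of order $2k$ in the $g(A;B)$. It is an invariant, because each $U\in U(m)$ is a holomorphic isometry from $g_{\phi\circ U}$ to $g_\phi$.

**The polynomial $Q$ determines $\mathcal Q$.** We use Bochner's normal coordinates [B]. At a given point, choose centred holomorphic coordinates with $g_{\alpha\bar\beta}(0)=\delta_{\alpha\beta}$, and choose a real local potential. Take its Taylor polynomial of degree $2k+2$ and discard the pluriharmonic terms, which do not affect the metric. What remains has the form
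$$|z|^2+z^*v+v^*z+\phi_1=|z+v|^2+(\phi_1-|v|^2),$$
where $\phi_1\in\mathcal J$ and $v(z)=O(|z|^2)$ is a holomorphic polynomial map.

In the coordinates $w=z+v(z)$, every Taylor term of $\phi_1-|v|^2$ still has degree at least $2$ in both $w$ and $\bar w$. So the metric agrees to order $2k$ with some $g_\phi$, and $Q$ computes $\mathcal Q$ at the point.

**The two meanings of vanishing agree.** Geometrically, $\mathcal Q$ vanishes in dimension $d$ if, on each product of a Kähler manifold $N$ of complex dimension $d$ with a flat torus, it is zero on Hermitian forms pulled back from $N$. If $Q$ vanishes in dimension $d$, then normal coordinates on $N$ show that $\mathcal Q$ does too. Conversely, if a real $\phi$ involves only the first $d$ variables, then $g_\phi$ is locally such a product.

One may even take $N$ compact. Let $\chi$ be a cutoff function on $\mathbb C^d$ equal to $1$ near $0$. Since $\phi$ vanishes to fourth order, the second derivatives of $\chi(z/\varepsilon)\phi(z)$ are $O(\varepsilon^2)$. For small $\varepsilon$, the potential $|z|^2+\chi(z/\varepsilon)\phi$ therefore defines a Kähler metric that is Euclidean outside a small ball. This ball can be placed in a flat torus.
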